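\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\di}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title{\Large\bf Generators of classical $\Wc$-algebras for centralizers\\ via conjugation}
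\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Molev and Ragoucy that certain coefficients of a column-determinant freely generate the classical $\Wc$-algebra $\Wc(\agot)$, where $\agot$ is the centralizer of any nilpotent element of $\gl_N$. The operators defining $\Wc(\agot)$ act on the underlying matrix by conjugation, up to negative powers of the spectral parameter. Conjugation preserves the determinant, and the negative powers do not reach the coefficients in question. We also give a short proof that the Miura map is injective.
\end{abstract}

\section{Introduction}

In the work of Drinfeld and Sokolov \cite{ds}, the {\em classical $\Wc$-algebra} of $\gl_n$ consists of the invariants of a first order matrix differential operator under conjugation by unitriangular matrices. Its generators are the coefficients of the associated scalar operator of order $n$. De Sole, Kac and Valeri \cite{dskv} expressed this invariance in the language of Poisson vertex algebras, and determinant formulas for the generators were derived in that language in \cite{mr15}.

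Molev and Ragoucy \cite{mr} extended the definition to the centralizer $\agot$ of a nilpotent element of $\gl_N$. Their main theorem provides free generators of the resulting algebra $\Wc(\agot)$. To prove invariance, they reduce to generators of a nilpotent subalgebra and differentiate a determinant column by column. They then expand the resulting determinants and estimate the surviving terms in several cases. Algebraic independence is proved separately, by computing lowest components.

A quantum version of the theorem was obtained by Molev \cite{m:wa}, and a larger family of algebras was studied by Choi, Molev and Suh \cite{cms}. Both papers use BRST cohomology. In the proof of \cite[Thm~4.1]{m:wa} the differential is applied to the full expansion of the determinant. The result would telescope but for certain truncations, which are shown not to affect the relevant coefficients.

Our goal is to prove the theorem of \cite{mr} by the conjugation argument of Drinfeld and Sokolov. There are two apparent obstacles: the currents in $\agot$ are truncated at different orders, and the derivation enters the diagonal of the matrix with different coefficients. Lemma~\ref{lem:conj} shows that both contribute only negative powers of the spectral parameter. Invariance under the whole nilpotent subalgebra then follows from one degree count, with no cancellation between minors to check. Algebraic independence comes from the change of variables that is needed for generation in any case. The proof is self-contained and uses only the definition of $\Wc(\agot)$.

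Three ingredients come from earlier work. Lemma~\ref{lem:det} is the standard invariance of the scalar operator, as in \cite{ds}. The idea of discarding truncations for reasons of degree appears in \cite{m:wa}, whose truncated commutation relations are a BRST counterpart of \eqref{entry} below. The change of variables and the elimination which end the proof follow \cite{mr}.

In the last section, which is not needed for the theorem, we replace the block analysis of a Jacobian matrix in \cite[Prop.~4.1]{mr} by a single substitution.

\section{Definition of $\Wc(\agot)$}

We recall the setting of \cite{mr}, working over $\mathbb{C}$. Let $\agot$ be the centralizer of a nilpotent element of $\gl_N$ whose Jordan blocks have sizes $\la_1\leqslant\dots\leqslant\la_n$. It has a basis
\[
E_{ij}^{(r)},\qquad 1\leqslant i,j\leqslant n,\qquad \la_j-\min(\la_i,\la_j)\leqslant r<\la_j .
\]
We put $E_{ij}^{(r)}=0$ for $r\geqslant\la_j$. The Lie bracket and an invariant form are given on the basis by
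\begin{equation}\label{rel}
\big[E_{ij}^{(t)},E_{kl}^{(r)}\big]=\de_{kj}E_{il}^{(t+r)}-\de_{il}E_{kj}^{(t+r)},
\qquad
\big(E_{ij}^{(t)}\,|\,E_{kl}^{(r)}\big)=\de_{kj}\de_{il}\de_{t0}\de_{r0}\,\la_i .
\end{equation}
Let $\n_+$, $\h$ and $\p$ be the spans of the basis elements $E_{ij}^{(r)}$ with $i<j$, $i=j$ and $i\geqslant j$, respectively.

Write $\Vc(\agot)$ for the polynomial algebra in the variables $E_{ij}^{(r)}[s]$, $s\geqslant0$, with the derivation $\di:E_{ij}^{(r)}[s]\mapsto E_{ij}^{(r)}[s+1]$, and identify $E_{ij}^{(r)}[0]$ with $E_{ij}^{(r)}$. Let $\Vc(\h)$ and $\Vc=\Vc(\p)$ be the differential subalgebras generated by $\h$ and $\p$.

We denote the parameter of the $\la$-bracket by $z$, to keep it apart from the $\la_i$. Only brackets with first argument $X\in\agot$ will be needed. The map $P\mapsto\{X_zP\}$ is the derivation $\Vc(\agot)\to\Vc(\agot)[z]$ determined by
\[
\{X_zY\}=[X,Y]+(X|Y)\,z\quad\text{for }Y\in\agot,\qquad \{X_z\,\di P\}=(z+\di)\{X_zP\}.
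\]
Let $\rho:\Vc(\agot)\to\Vc$ be the homomorphism of differential algebras which fixes $\p$, sends each $E_{i\,i+1}^{(\la_{i+1}-1)}$ to $1$, and sends the other basis elements of $\n_+$ to $0$. For $X\in\n_+$ and $P\in\Vc$ set $\theta_X(P)=\rho\{X_zP\}\in\Vc[z]$. Then
\begin{equation}\label{theta}
\theta_X(PQ)=\theta_X(P)\,Q+P\,\theta_X(Q),\qquad \theta_X(\di P)=(z+\di)\,\theta_X(P).
\end{equation}

\begin{defin}
The {\em classical $\Wc$-algebra} $\Wc(\agot)\subset\Vc$ is the common kernel of the maps $\theta_X$ with $X\in\n_+$.
\end{defin}

By \eqref{theta}, it is a differential subalgebra of $\Vc$.

\section{Generators of $\Wc(\agot)$}

Let $x$ and $u$ be central variables. Set $E_{ij}(u)=\sum_rE_{ij}^{(r)}u^r$, summed over the basis elements, and $F_{ij}(u)=\rho\,E_{ij}(u)$. Thus $F_{ij}(u)$ equals $E_{ij}(u)$ for $j\leqslant i$, equals $u^{\la_j-1}$ for $j=i+1$, and vanishes for $j>i+1$. Consider the differential operator
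\[
D_n=\cdet\big[\de_{ij}(x+\la_i\di)+F_{ij}(u)\big]_{i,j=1}^n,
\]
where $\cdet\,[a_{ij}]=\sum_{\pi\in\mathfrak{S}_n}\sgn\pi\cdot a_{\pi(1)1}\cdots a_{\pi(n)n}$. Applying it to $1$, define $w_k^{(r)}\in\Vc$ by
\[
D_n\,1=x^n+\sum_{k=1}^n w_k(u)\,x^{n-k},\qquad w_k(u)=\sum_r w_k^{(r)}u^r .
\]

\begin{thm}[{\cite[Thm~3.1]{mr}}]\label{thm:main}
The elements $\di^sw_k^{(r)}$ with $s\geqslant0$, $1\leqslant k\leqslant n$ and
\begin{equation}\label{range}
\la_{n-k+2}+\dots+\la_n<r+k\leqslant\la_{n-k+1}+\dots+\la_n
\end{equation}
lie in $\Wc(\agot)$, are algebraically independent, and generate $\Wc(\agot)$.
\end{thm}

Let $\mu_k=(\la_{n-k+2}-1)+\dots+(\la_n-1)$ be the sum of the $k-1$ largest of the numbers $\la_a-1$, so that $\mu_1=0$. Condition \eqref{range} says that $\mu_k\leqslant r<\mu_k+\la_{n-k+1}$.

\begin{example}
Take $n=2$ and $X=E_{12}^{(t)}$ with $t>0$. Then
\[
\theta_X\,w_2(u)=u^{\la_2-1-t}\Big(\la_1z+\sum_{r=0}^{t-1}\big(E_{11}^{(r)}-E_{22}^{(r)}\big)u^r\Big).
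\]
So $w_2(u)$ is not invariant, but the defect has degree less than $\mu_2=\la_2-1$.\qed
\end{example}

It is convenient to transpose. For a matrix $M=[m_{ab}]$ over any ring put
\[
\det M=\sum_{\pi\in\mathfrak{S}_n}\sgn\pi\cdot m_{1\pi(1)}\cdots m_{n\pi(n)}.
\]
Suppose that $m_{ab}=0$ for $a>b+1$ and that the entries $c_a=m_{a\,a-1}$ are central and invertible. Let $D_b$ be the determinant of the upper left $b\times b$ corner, with $D_0=1$. If a nonzero term of $D_b$ contains $m_{ab}$, then the rows $b,b-1,\dots,a+1$ are forced in turn to use their subdiagonal entries. Hence
\begin{equation}\label{expand}
D_b=\sum_{a=1}^b(-1)^{b-a}\,c_{a+1}\cdots c_b\,D_{a-1}\,m_{ab}.
\end{equation}

\begin{lem}\label{lem:det}
For such a matrix $M$ and any upper unitriangular matrix $h$ over the same ring, we have $\det(h^{-1}Mh)=\det M$.
\end{lem}

\begin{proof}
By \eqref{expand}, the row vector $p$ with entries $p_a=(-1)^{n-a}c_{a+1}\cdots c_nD_{a-1}$ satisfies
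\[
p_1=(-1)^{n-1}c_2\cdots c_n,\qquad pM=(0,\dots,0,d)
\]
with $d=\det M$. These equations characterize $\det M$, because they determine $p_2,\dots,p_n$ and $d$ successively. The matrix $h^{-1}Mh$ has the same entries below the diagonal as $M$. The vector $ph$ has first entry $p_1$, and $(ph)(h^{-1}Mh)=(0,\dots,0,d)\,h=(0,\dots,0,d)$. Therefore $\det(h^{-1}Mh)=d$.
\end{proof}

From now on $M$ is the matrix with entries
\[
m_{ab}=\de_{ab}(x+\la_a\di)+F_{ba}(u).
\]
Its determinant is the operator $D_n$ of the theorem, and $c_a=u^{\la_a-1}$.

Fix a basis element $X=E_{ij}^{(t)}$ of $\n_+$, so that $i<j$ and $t\geqslant\la_j-\la_i$. Extend $\di$ to a derivation of $\Bc=\Vc[z,\ve]/(\ve^2)$ by $\di(z)=0$ and $\di(\ve)=z\ve$. The two rules \eqref{theta} say precisely that
\[
\si:\Vc\to\Bc,\qquad \si(P)=P+\ve\,\theta_X(P),
\]
is a homomorphism of differential algebras. It therefore extends to differential operators, fixing $\di$, $x$ and $u$. We work in the ring $\Bc[\di][x,u,u^{-1}]$, where $\di\cdot\ve=\ve\,(\di+z)$. Let $e_{ij}$ denote the matrix unit.

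\begin{lem}\label{lem:conj}
For $h=1+\ve u^{-t}e_{ij}$ we have
\[
h^{-1}Mh=\si(M)+C,
\]
where the entries of $C$ do not involve $x$ and contain only negative powers of $u$.
\end{lem}

\begin{proof}
Write $\equiv$ for equality modulo $u^{-1}\Bc[\di][u^{-1}]$. Since $\ve^2=0$, we have $h^{-1}Mh=M+[M,\ve u^{-t}e_{ij}]$. The part $\diag(x+\la_a\di)$ of $M$ contributes to this commutator the term
\[
\ve u^{-t}\big(\la_iz+(\la_i-\la_j)\di\big)e_{ij}\equiv\ve\,\de_{t0}\,\la_iz\,e_{ij},
\]
because $t=0$ forces $\la_i=\la_j$. Comparing the $(l,k)$ entries, we see that it remains to check
\begin{equation}\label{entry}
\theta_XF_{kl}(u)\equiv u^{-t}\big(\de_{kj}F_{il}(u)-\de_{il}F_{kj}(u)\big)+\de_{kj}\de_{il}\de_{t0}\,\la_iz .
\end{equation}
If $k<l$, both sides vanish: $F_{kl}(u)$ has scalar coefficients, $k=j$ implies $l>i+1$, and $l=i$ implies $j>k+1$. If $k\geqslant l$, compare the coefficients of $u^r$ with $r\geqslant0$. For $r<\la_l$ they agree by \eqref{rel}. For $r\geqslant\la_l$ both are zero, since $t+r\geqslant\la_l$, and $t+r\geqslant\la_j$ when $l=i$.
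\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em Invariance.} The two lemmas give
\[
D_n=\det\big(\si(M)+C\big),\qquad\text{whereas}\qquad \si(D_n)=\det\si(M).
\]
Apart from the summand $x$ on the diagonal, the entries in row $a$ of $\si(M)$ and of $C$ are free of $x$ and have degree at most $\la_a-1$ in $u$. Multiply out the first determinant. The coefficient of $x^{n-k}$ in $D_n-\si(D_n)$ is a signed sum of products of $k$ factors from distinct rows, at least one of which is an entry of $C$. That factor has negative degree, and the other $k-1$ factors have total degree at most $\mu_k$. So the coefficient has degree less than $\mu_k$. Applying the operators to $1$, we get $\si(w_k^{(r)})=w_k^{(r)}$, that is, $\theta_X(w_k^{(r)})=0$, for all $r\geqslant\mu_k$. As $X$ was any basis element of $\n_+$, these $w_k^{(r)}$ and their derivatives lie in $\Wc(\agot)$.

\smallskip
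{\em Independence.} For $0\leqslant l\leqslant n$ let $\Vc_l\subset\Vc$ be the differential subalgebra generated by the $E_{ab}^{(r)}$ with $b\leqslant a<n$ and the $E_{nb}^{(r)}$ with $b>l$. In particular, $\Vc_0=\Vc$. By \eqref{expand},
\[
D_n=D_{n-1}(x+\la_n\di)+\sum_{a=1}^n(-1)^{n-a}u^{\mu_{n-a+1}}D_{a-1}E_{na}(u).
\]
Each $D_{a-1}$ has coefficients in $\Vc_n$ and is monic of degree $a-1$ in $x$. Taking the coefficient of $x^{l-1}$, with $l=n-k+1$, we find that
\[
\di^sw_k^{(\mu_k+q)}\in(-1)^{k-1}E_{nl}^{(q)}[s]+\Vc_l,\qquad 0\leqslant q<\la_l,\quad s\geqslant0 .
\]
Thus $\Vc_{l-1}$ is the polynomial algebra over $\Vc_l$ in these elements. Taking $l=n,\dots,1$, we conclude that $\Vc$ is the polynomial algebra over $\Vc_n$ in the elements $\di^sw_k^{(r)}$ listed in the theorem. In particular, they are algebraically independent.

\smallskip
{\em Generation.} Write $P\in\Wc(\agot)$ as a polynomial in these $\di^sw_k^{(r)}$ and the variables of $\Vc_n$. Suppose that a variable $E_{ab}^{(r)}[s]$ of $\Vc_n$ occurs, and choose it with $a$ maximal. Since $b\leqslant a<n$ and $0\leqslant r<\la_b$, the element $X=E_{b\,a+1}^{(\la_{a+1}-1-r)}$ belongs to the basis of $\n_+$. For $l\leqslant k\leqslant a$, relations \eqref{rel} and \eqref{theta} give
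\[
\theta_X\big(E_{kl}^{(q)}[s]\big)=-\de_{bl}\,(z+\di)^s\rho\big(E_{k\,a+1}^{(\la_{a+1}-1-r+q)}\big)=-\de_{ka}\de_{lb}\de_{qr}\,z^s .
\]
Since $\theta_X$ also annihilates the proposed generators, we obtain
\[
0=\theta_X(P)=-\sum_{s\geqslant0}z^s\,\frac{\di P}{\di E_{ab}^{(r)}[s]} .
\]
All these partial derivatives therefore vanish, which is a contradiction. Hence $P$ is a polynomial in the $\di^sw_k^{(r)}$ alone.
\end{proof}

\section{Miura map and center at the critical level}

Let $\varphi:\Vc\to\Vc(\h)$ be the homomorphism of differential algebras which fixes $\h$ and annihilates the $E_{ij}^{(r)}$ with $i>j$. Its restriction to $\Wc(\agot)$ is the {\em Miura map}.

\begin{prop}[{\cite[Prop.~4.1]{mr}}]
The Miura map is injective.
\end{prop}

\begin{proof}
Throughout, the pairs $(k,r)$ are subject to \eqref{range}; there are $N$ of them. Let $v_k^{(r)}$ be the coefficient of $x^{n-k}u^r$ in $\prod_a\big(x+E_{aa}(u)\big)$, and give $E_{aa}^{(q)}[s]$ degree $s$. As $\varphi(M)$ is triangular, $\varphi(\di^sw_k^{(r)})$ equals $\di^sv_k^{(r)}$ plus terms of degree greater than $s$. By Theorem~\ref{thm:main}, it suffices to show that the $\di^sv_k^{(r)}$ are algebraically independent. Their Jacobian matrix is block triangular with respect to $s$, and every diagonal block is the $N\times N$ matrix $J=\big[\di v_k^{(r)}/\di E_{aa}^{(q)}\big]$. We show that $J$ is invertible at the point $E_{aa}(u)=a\,u^{\la_a-1}$, $a=1,\dots,n$.

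Regard a vector in the kernel of $J$ as a tuple of polynomials $g_a(u)$ with $\deg g_a<\la_a$, and write
\[
\sum_{a=1}^ng_a(u)\prod_{b\ne a}\big(x+b\,u^{\la_b-1}\big)=\sum_{k=1}^nG_k(u)\,x^{n-k}.
\]
We always have $\deg G_k<\mu_k+\la_{n-k+1}$, so the kernel condition means that $\deg G_k<\mu_k$. Fix $a$ and substitute $x=-a\,u^{\la_a-1}$. The left side becomes $g_a(u)$ times a polynomial of degree exactly
\[
d=\sum_{b\ne a}\big(\max(\la_a,\la_b)-1\big)=\sum_{b=2}^n\big(\max(\la_a,\la_b)-1\big).
\]
The $k$-th term on the right has degree less than $\mu_k+(n-k)(\la_a-1)\leqslant d$. Hence $g_a=0$.
\end{proof}

Finally, let $\mathfrak{z}(\widehat\agot)$ be the center of the affine vertex algebra of $\agot$ at the critical level, as defined by Arakawa and Premet \cite{ap}, and let $T$ be its translation operator. By \cite[Thm~2.1]{m:cc}, there are explicit elements $\phi_k^{(r)}$, indexed by the pairs satisfying \eqref{range}, such that $\mathfrak{z}(\widehat\agot)$ is the polynomial algebra in the $T^s\phi_k^{(r)}$ with $s\geqslant0$. Comparing this with Theorem~\ref{thm:main}, we recover \cite[Cor.~4.4]{mr}.

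\begin{cor}
The assignment $T^s\phi_k^{(r)}\mapsto\di^sw_k^{(r)}$ defines an isomorphism of differential algebras $\mathfrak{z}(\widehat\agot)\to\Wc(\agot)$.\qed
\end{cor}

\end{document}
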